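# The Bergman density of Cheng–Yau metrics: a uniform expansion up to a normal crossing divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the Bergman density of a Poincaré type metric to all orders, with a relative error that is uniform on the whole complement of a simple normal crossing divisor. For the Cheng–Yau metric this sharpens J. Sun's shell asymptotics and extends them from smooth to normal crossing divisors. It also determines the supremum of the density and gives a theta-function formula in the neck, where only an upper bound was known. Finally, we confirm Sun's expectation that each graded piece of the vanishing-order filtration lives on a single shell.

## 1. Introduction

Let $X$ be a projective manifold of dimension $n$, and let $D=\sum D_j$ be a simple normal crossing divisor with $L=K_X+D$ ample. The Cheng–Yau metric $\omega$ is the complete Kähler metric on $M=X\setminus D$ with $\operatorname{Ric}\omega=-\omega$. It induces a metric on $L|_M=K_M$. Let $\mathcal H_k$ be the space of holomorphic sections of $L^k|_M$ that are square integrable against $\omega^n/n!$, and put
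$$\rho_k(p)=\sup\{|s(p)|^2:s\in\mathcal H_k,\ \|s\|=1\}.$$
Write $\sigma_j=-\log|s_j|^2\ge2$, where $s_j$ defines $D_j$ and the norm is smooth on $X$. Throughout,
$$\lambda=\sqrt k/\log k .$$

### Previous results

On compact subsets of $M$ one has the Tian–Catlin–Zelditch expansion $\rho_k\sim(k/2\pi)^n(1+b_1/k+\cdots)$; see [Ti, Lu, MM]. For $n=1$, the behaviour at the cusps was determined by Auvray–Ma–Marinescu [AMM1, AMM2] and Sun–Sun [SS].

Zhou [Zh] treated complex hyperbolic cusps and found that the supremum has order $k^{n+1/2}$ on noncompact finite-volume ball quotients. For Poincaré type cusps he localized the kernel to a neighbourhood of $D$, without computing it there. Poincaré series formulas are known for quotients of manifolds of bounded geometry [ILMM, S2].

For Cheng–Yau metrics with $n\ge2$, the best results I know are those of J. Sun [S1], who assumes that $D$ is smooth. Near $D_j$ put
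$$B=\frac{4(n-1)}3\,\frac{D_j\cdot K_{D_j}^{n-2}}{K_{D_j}^{n-1}},\qquad \tau=-\log\operatorname{dist}^2(\cdot,D),\qquad \Sigma_a=\Big\{\tau=\frac{2k}a-\frac B2\log\frac{2k}a\Big\},$$
where the distance is taken in a smooth metric on $X$. His results are as follows.

1. His main theorem says that for $a=O(\lambda)$,
$$\rho_{k+1}=\Big(\frac k{2\pi}\Big)^n\frac{\sqrt{k/\pi}}a\big(1+O((\log k)^{-2})\big)\quad\text{on }\Sigma_a,\tag{1}$$
and that $\rho_{k+1}=O(k^{-\infty})$ midway between these shells and beyond the first one. (The printed statement displays only the fibre factor. The tangential factor of order $k^{n-1}$ appears in [S1, §§4–5], and (1) is written in our normalization.) In this region he also compares $\rho_{k+1}$ with a fibrewise kernel, with relative error $O(a^{1+\epsilon}k^{-1/2-\epsilon}\log k)$.
2. In the neck $\lambda\lesssim\tau\lesssim\sqrt k\log k$, he proves an upper bound and asks for a lower bound.
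3. He expects the $a$-th graded piece of the vanishing-order filtration to contribute only to the $a$-th shell, and proves this for bounded $a$.

### What is new

Theorem A is a complete expansion with relative error at every point of $M$, and it allows normal crossings. Theorem B improves the error in (1) to $O(a^2/k)$, computes the next term on the exact shells, and finds $\sup\rho_k$. Theorem C settles the neck. Theorem D proves the expectation in item 3 for all $a=O(\lambda)$.

The method combines Tian's peak sections [Ti] with the expansion in the normal variables used in [SS, S1]. Legendre transforms enter as in the toric case [SZ]. The rapid decay of nonzero Fourier modes in a cusp is familiar from [Au, RZ]. We centre each mode at its own critical torus for the actual potential, so Theorem A needs no asymptotic expansion of the metric.

## 2. Statement of results

Throughout, $k$ is large. Constants are independent of $k$, of the point, and of the mode $a$.

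### Poincaré type metrics

Choose finitely many charts $U=\{|z_i|<1/2\}$, with coordinates extending to the unit polydisc and $D=\{z_1\cdots z_q=0\}$ there, such that the sets $U'=\{|z_i|<1/4\}$ cover $X$. In a given chart we label the components so that $D_j=\{z_j=0\}$, and write
$$w_j=\log z_j=-t_j/2+i\theta_j\qquad(j\le q).$$

The notation $f=O_*(g)$ means that $f$ and all its iterated derivatives along $t_j\partial_{t_j}$, $t_j\partial_{\theta_j}$ ($j\le q$) and $\partial_{z_l}$, $\partial_{\bar z_l}$ ($l>q$) are $O(g)$. These are derivative bounds in the *quasi-coordinates* $(w_j-w_j(p))/t_j(p)$, $z_l-z_l(p)$ centred at any point $p$. For example, $\sigma_j=t_j+O_*(1)$.

Let $L$ be any holomorphic line bundle on $X$. A smooth metric on $L|_M$ with positive curvature form $\omega$ has *Poincaré type* if, in each chart, a holomorphic frame $\mathbf e$ of $L$ has $|\mathbf e|^2=e^{-\varphi}$ with
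$$\varphi=-\sum_{j\le q}c_j\log t_j+O_*(1),\qquad \omega=i\partial\bar\partial\varphi\asymp\sum_{j\le q}\frac{i\,dw_j\wedge d\bar w_j}{t_j^2}+\sum_{l>q}i\,dz_l\wedge d\bar z_l,\tag{2}$$
where $c_j>0$. Then $\omega$ is complete, with bounded curvature and finite volume.

The Cheng–Yau metric satisfies (2) with $c_j=2$ [Ko, TY]. For it we take $\mathbf e=dw_1\wedge\dots\wedge dw_q\wedge dz_{q+1}\wedge\dots\wedge dz_n$. In these logarithmic coordinates,
$$\log\det(\varphi_{\alpha\bar\beta})=\varphi .\tag{3}$$

### The terms of the expansion

For $p\in U'\setminus D$ put
$$I=\{j:\sigma_j(p)>\lambda\}\subset\{1,\dots,q\},\qquad \kappa=\lfloor k^{2/3}\rfloor,\qquad A=\{1,\dots,\kappa\}^I .$$
Let $t=(t_j)_{j\in I}$, and let $y$ denote the quasi-coordinates centred at $p$ with indices outside $I$. Let $\Phi(t,y)$ be the average of $\varphi$ over $(\theta_j)_{j\in I}$, and set
$$\bar\mu_j=-\partial_{t_j}\Phi,\qquad G=(\partial_{t_i}\partial_{t_j}\Phi)_{i,j\in I}.$$

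Averaging (2) gives $G\asymp\operatorname{diag}(t_j^{-2})$, and hence $\bar\mu_j=\int_{t_j}^\infty G_{jj}\,dt_j\asymp1/t_j$. For small $\nu\in\mathbb R_{>0}^I$, the minimum of $\Phi(\cdot,0)+\nu\cdot t$ on a box $\prod[c/\nu_j,C/\nu_j]$ is therefore interior. By strict convexity, $\bar\mu(t,0)=\nu$ has exactly one solution, and it satisfies $t_j\asymp1/\nu_j$.

For $a\in A$, let $p_a=(t^a,0)$ be the solution with $\nu=a/k$. Define
$$E_a(p)=k\big(\Phi(p)-\Phi(p_a)\big)+a\cdot\big(t(p)-t^a\big)\ge0,\qquad R_a(p)=\frac{e^{-E_a(p)}}{\sqrt{\det(2\pi kG(p_a))}}.$$
If $I=\emptyset$, there is one term, with $p_a=p$ and $R_a=1$.

**Theorem A.** *For every Poincaré type metric and every $J\ge1$, uniformly in $p\in M$,*
$$\rho_k(p)=\Big(\frac k{2\pi}\Big)^n\sum_{a\in A}R_a(p)\Big(1+\sum_{l=1}^{J-1}\frac{b_l(p_a)}{k^l}+O(k^{-J})\Big).$$
*The $b_l$ are bounded. Each is a universal smooth function of finitely many derivatives of $\Phi$ of order at least two, taken in quasi-coordinates at $p_a$.*

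All $R_a$ are positive. So the error is relative, even where $\rho_k$ is exponentially small.

### Explicit results for the Cheng–Yau metric

From here to the end of this section, $\omega$ is the Cheng–Yau metric. Using a smooth partition of unity on $X$, patch the local functions $-\partial_{t_j}\varphi$ into a function $\mu_j$ on $\{\sigma_j\ge\sigma_*\}$, where $\sigma_*$ is a large constant. Put $T_j=2/\mu_j$ there, and $T_j=\sigma_j$ elsewhere.

We shall see that the choices change $T_j$ only by $O(\sigma_j^{-\infty})$, and that $T_j=\sigma_j+O(\log\sigma_j)$. For smooth $D$, $T_j=\sigma_j+\frac B2\log\sigma_j+O(1)$. Fix any constant $C_1>0$.

**Theorem B (shells and supremum).**

*(i) Suppose that $I\neq\emptyset$ and $T_j(p)=2k/a_j$ for $j\in I$, with integers $1\le a_j\le C_1\lambda$. Then*
$$\rho_k(p)=\Big(\frac k{2\pi}\Big)^n\prod_{j\in I}\frac{\sqrt{k/\pi}}{a_j}\Big(1+O\Big(\frac{a_j}k\Big)\Big).$$

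*(ii) Let $D$ be smooth. There is $\epsilon>0$ such that, for integers $1\le a\le C_1\lambda$, on $\{T_j=2k/a\}$,*
$$\rho_k=\Big(\frac k{2\pi}\Big)^n\frac{\sqrt{k/\pi}}a\Big(1-\frac{12n+1+3Ba}{24k}+O\big((a/k)^{1+\epsilon}\big)\Big).$$
*On Sun's hypersurface $\Sigma_a$, formula (1) holds with error $O(a^2/k)$.*

*(iii) If $m$ is the largest number of components of $D$ through one point, then*
$$\sup_M\rho_k=\Big(\frac k{2\pi}\Big)^n\Big(\frac k\pi\Big)^{m/2}\big(1+O(1/k)\big).$$

For the next result put
$$\Lambda(x)=x-1-\log x,\qquad \mathcal E(a,T)=2k\Lambda\Big(\frac{aT}{2k}\Big),\qquad \beta_k(T)=\sqrt{\frac k\pi}\sum_{a\ge1}\frac{e^{-\mathcal E(a,T)}}a .$$
Up to normalization, $\beta_k$ is the Bergman density of the punctured disc. Taking $a=\lceil2k/T\rceil$ shows that
$$\mathcal E_*(T):=\min_{a\ge1}\mathcal E(a,T)\le\min(T,T^2/4k).\tag{4}$$

**Theorem C (product formula and neck).** *Uniformly on $M$,*
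$$\left|\log\frac{\rho_k}{(k/2\pi)^n\prod_j\beta_k(T_j)}\right|\le\frac Ck+C\sum_{j\in I}\frac{(1+\mathcal E_*(T_j))\log k}{\min(T_j,k)}.\tag{5}$$
*On $\{\max_j\sigma_j\le C_1\sqrt k\log k\}$,*
$$\rho_k=\Big(1+O\Big(\frac{\log^3k}{\sqrt k}\Big)\Big)\Big(\frac k{2\pi}\Big)^n\prod_j\vartheta_k(T_j),\qquad \vartheta_k(T)=\sum_{l\in\mathbb Z}e^{-4\pi^2kl^2/T^2}\cos\frac{4\pi kl}T.\tag{6}$$
*In particular, on that set we have the two-sided bound*
$$\rho_k\asymp k^n\prod_j\Big(1+\frac{T_j}{\sqrt k}\Big)\exp\Big(-\frac{T_j^2}{4k}\operatorname{dist}\Big(\frac{2k}{T_j},\mathbb Z\Big)^2\Big).\tag{7}$$

For smooth $D$, let $\sigma=\sum\sigma_j$. Let $\mathcal H_{k,a}\subset\mathcal H_k$ consist of the sections of $L^k$ vanishing to order at least $a$ along $D$, and let $\rho_{k,a}$ be its density. The density of $\mathcal H_{k,a}\ominus\mathcal H_{k,a+1}$ is $\varrho_{k,a}=\rho_{k,a}-\rho_{k,a+1}$.

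**Theorem D (graded pieces).** *Let $D$ be smooth. Uniformly on $M$ and for $1\le a\le C_1\lambda$,*
$$\varrho_{k,a}=\rho_k\,\mathbf 1_{\{|2k/\sigma-a|<1/2\}}+O(k^{-\infty}).$$
*Moreover, for each fixed $c>0$, $\varrho_{k,a}=O(k^{-\infty})$ wherever $|\sigma-2k/a|\ge c\sqrt k\log k/a$.*

## 3. Proof of Theorem A

We use Hörmander's estimate on complete Kähler manifolds [De]. If the curvature form of a Hermitian line bundle plus $\operatorname{Ric}\omega$ is at least $\omega$, then every $\bar\partial$-closed square integrable $(0,1)$-form $g$ with values in the bundle equals $\bar\partial v$ for some $v$ with $\|v\|\le\|g\|$. This applies to $L^k$ for large $k$.

### 3.1. Averaging

A periodic function differs from its mean by at most a constant times the supremum of its $N$-th derivative. If $f=O_*(1)$, then $\partial_{\theta_j}^Nf=O_*(t_j^{-N})$ for every $N$. So $f$ differs from its $\theta_j$-average by $O_*(t_j^{-\infty})$. In particular,
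$$\varphi-\Phi=O_*(k^{-\infty})\quad\text{where }t_j>k^{1/4}\text{ for all }j\in I.\tag{8}$$

Fix $p$, put $r=|I|$ and $\delta=1/\lambda$, and let
$$\Omega=\{|y|<\delta,\ t_j>k^{1/4}\ (j\in I)\},$$
with the angles $\theta_j$, $j\in I$, unrestricted. For $j\le q$ outside $I$ we have $\delta\, t_j(p)\le1+o(1)<\pi$. Hence $\Omega$ is embedded in $M$. Define
$$\|f\|_0^2=\int_\Omega|f|^2e^{-k\Phi}\frac{(i\partial\bar\partial\Phi)^n}{n!}.$$
By (8), this is the squared norm of $f\mathbf e^k$ on $\Omega$ up to a factor $1+O(k^{-\infty})$. Different Fourier modes in $(\theta_j)_{j\in I}$ are orthogonal for $\|\cdot\|_0$.

If $f\mathbf e^k\in\mathcal H_k$, expand $f=\sum_bf_b(y)z^b$ in the variables $(z_j)_{j\in I}$. Only indices with all $b_j\ge1$ occur, because $\int^\infty t^{kc_j-2}e^{-b_jt}dt$ diverges for $b_j\le0$.

### 3.2. A Gaussian extremal problem

**Lemma 1.** *Let $H$ range over a compact set of positive Hermitian forms on $\mathbb C^d$. Let $\varepsilon=k^{-1/2}$ and $\mathbb B=\{|u|<\log k\}$. Suppose that on $\mathbb B$ a positive weight satisfies*
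$$W=e^{-H(u)}\Big(\sum_{l<2J}\varepsilon^lq_l(u,\bar u)+O\big(\varepsilon^{2J}(1+|u|)^C\big)\Big).$$
*Here $q_0=1$, and $q_l$ is a real polynomial of parity $(-1)^l$ with bounded degree and coefficients. Then there are a holomorphic polynomial $Q$ with $Q(0)=1$ and bounded degree and coefficients, and a number*
$$\Gamma=\Big(1+\sum_{l=1}^{J-1}\gamma_lk^{-l}\Big)\int_{\mathbb C^d}e^{-H},$$
*such that for every holomorphic $g$,*
$$\int_{\mathbb B}|Q|^2W=\Gamma+O(k^{-J}),\qquad \Gamma|g(0)|^2\le\big(1+O(k^{-J})\big)\int_{\mathbb B/2}|g|^2W.$$
*Both $Q$ and $\Gamma$ depend on $W$ only through $H$ and the $q_l$. Each $\gamma_l$ is a smooth function of $H$ and the coefficients of $q_1,\dots,q_{2l}$.*

*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(\mathbb C^d,e^{-H})$ onto holomorphic functions. The symmetry $u\mapsto e^{i\theta}u$ shows that a polynomial $S(u,\bar u)$ is orthogonal to all holomorphic monomials of degree greater than $\deg S$. This holds on $\mathbb C^d$ and on every centred ball. Thus $\Pi$ maps polynomials to polynomials. It also preserves parity.

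Set $Q_0=1$ and $c_0=1$. Define recursively
$$Q_l=c_l-\Pi\sum_{i=1}^lq_iQ_{l-i},$$
choosing the constant $c_l$ so that $Q_l(0)=0$. Then $S_l=\sum_{i=0}^lq_iQ_{l-i}$ satisfies $\Pi S_l=c_l$. By parity, $c_l=0$ for odd $l$. Put $Q=\sum_{l<2J}\varepsilon^lQ_l$.

Let $\mathbb B'$ be $\mathbb B$ or $\mathbb B/2$, and write $\|g\|^2=\int_{\mathbb B'}|g|^2W$. Note that $W\asymp e^{-H}$ on $\mathbb B$. In $\int_{\mathbb B'}g\bar S_le^{-H}$ we may replace $g$ by a Taylor polynomial of bounded degree, whose coefficients are $O(\|g\|)$. Extending that integral to $\mathbb C^d$ costs $O(k^{-\infty})\|g\|$. Therefore
$$\int_{\mathbb B'}g\bar QW=g(0)\sum_{l<J}\bar c_{2l}k^{-l}\int_{\mathbb C^d}e^{-H}+O(k^{-J})\|g\|.$$
Taking $g=Q$ gives the first assertion on both balls, with $\gamma_l=\operatorname{Re}c_{2l}$. The Cauchy–Schwarz inequality then gives the second. ∎

### 3.3. One mode

For $a\in A$ put $x_j=t_j/t_j^a-1$ and
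$$\Omega_a=\{|x|_\infty<\tfrac12,\ |y|<\delta\},\qquad \Omega_a'=\{|x|_\infty<\tfrac14,\ |y|<\tfrac\delta2\}.$$
These sets lie in $\Omega$, since $t_j^a\ge ck^{1/3}$.

**Lemma 2.** *There are coefficients $b_l$ as in Theorem A such that*
$$N_a=\Big(\frac k{2\pi}\Big)^n\frac{e^{k\Phi(p_a)+a\cdot t^a}}{\sqrt{\det(2\pi kG(p_a))}}\Big(1+\sum_{l=1}^{J-1}b_l(p_a)k^{-l}\Big)$$
*has the following properties.*

*(a) For holomorphic $g(y)$, we have $|g(0)|^2\le(1+O(k^{-J}))N_a\|gz^a\|_{0,\Omega_a'}^2$.*

*(b) There are a holomorphic $h_a(y)$ with $h_a(0)=1$ and a cutoff $\chi_a(x,y)$, compactly supported in $\Omega_a$ and equal to $1$ on $\Omega_a'$, such that*
$$N_a\|\chi_ah_az^a\|_0^2\le1+O(k^{-J}),\qquad N_a\|h_az^a\bar\partial\chi_a\|_0^2=O(k^{-\infty}).$$

*Proof.* Let $F(x,y)$ be $\Phi+a\cdot t/k$ minus its value at $p_a$. By (2) and $a_jt_j^a\asymp k$, all derivatives of $F$ are uniformly bounded for $|x|_\infty\le1/2$ and small $y$. In the holomorphic coordinates $(-w_j/t_j^a,y)$, the complex Hessian of $\Phi$ is
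$$\mathcal M=\begin{pmatrix}F_{xx}&F_{x\bar y}\\F_{yx}&F_{y\bar y}\end{pmatrix}\ge c\,\mathrm{Id}.$$
With $dv_y=\prod i\,dy_l\wedge d\bar y_l$, we have
$$\|gz^a\|_{0,\Omega_a}^2=\frac{(2\pi)^re^{-k\Phi(p_a)-a\cdot t^a}}{\prod t_j^a}\int_{|y|<\delta}|g|^2\Big(\int_{|x|_\infty<1/2}e^{-kF}\det\mathcal M\,dx\Big)dv_y,\tag{9}$$
and similarly on $\Omega_a'$.

Since $F_x(0,0)=0$ and $F_{xx}\ge c$, the function $F(\cdot,y)$ has a unique minimum, at a point $x(y)=O(|y|)$. The function $\psi(y)=F(x(y),y)$ has bounded derivatives. Differentiating $F_x(x(y),y)=0$ gives
$$\psi_{y\bar y}=F_{y\bar y}-F_{yx}F_{xx}^{-1}F_{x\bar y}.$$
This is a Schur complement of $\mathcal M$, as in Kiselman's minimum principle. So $\psi_{y\bar y}\ge c$, and $\det\mathcal M=\det F_{xx}\det\psi_{y\bar y}$ at $(x(y),y)$.

By Laplace's method, the inner integral in (9), over either cube, equals
$$(2\pi/k)^{r/2}e^{-k\psi(y)}\Big(\sum_{l<J}V_l(y)k^{-l}+O(k^{-J})\Big),\qquad V_0=\sqrt{\det F_{xx}}\,\det\psi_{y\bar y}.\tag{10}$$
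The $V_l$ are universal expressions in the derivatives of $F$ of order at least two at $(x(y),y)$, and they have bounded derivatives.

Write $\psi=2\operatorname{Re}P+H+O(|y|^3)$. Here $P$ is a holomorphic polynomial of degree at most two with $P(0)=0$, and $H$ is the Levi form of $\psi$ at $0$. Multiply (10) by $|e^{kP}|^2$, divide by $(2\pi/k)^{r/2}V_0(0)$, and set $u=\sqrt k\,y$. By Taylor's formula, the result is a weight as in Lemma 1, with the same $q_l$ for both cubes.

Take $h_a=e^{kP(y)}Q(\sqrt k\,y)$, and define the $b_l$ by the formal identity $1+\sum b_lk^{-l}=(1+\sum\gamma_lk^{-l})^{-1}$. We have
$$\int e^{-kH}dv_y=\frac{(2\pi/k)^{n-r}}{\det H},\qquad \det F_{xx}(0,0)=\det G(p_a)\prod(t_j^a)^2 .$$
Inserting these in (9) gives $\|h_az^a\|_{0,\Omega_a}^2=(1+O(k^{-J}))/N_a$. The inequality of Lemma 1, applied to $ge^{-kP}$, gives (a).

Choose $0\le\chi_a\le1$ with $|\bar\partial\chi_a|\le C/\delta$. On the support of $\bar\partial\chi_a$,
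$$F-2\operatorname{Re}P\ge c|x-x(y)|^2+c|y|^2\ge c'\delta^2.$$
So the second quantity in (b) is at most $k^Ce^{-c'\log^2k}$. ∎

### 3.4. Summing the modes

Put $S=\sum_{a\in A}N_a|z^a(p)|^2$. By (8), Theorem A is equivalent to
$$\rho_k(p)=\big(1+O(k^{-J})\big)Se^{-k\varphi(p)}.$$

*High modes.* For a positive multi-index $b\notin A$, let $a_j=\min(b_j,\kappa)$. If $b_j>a_j$, then $t_j\le C_2k^{1/3}$ on $\Omega_a$. So Lemma 2(a) gives
$$|g(0)|^2\le N_b\|gz^b\|_0^2,\qquad N_b:=2N_ae^{C_2k^{1/3}|b-a|_1}.\tag{11}$$
Since $t_j(p)-C_2k^{1/3}\ge\lambda/2$ for $j\in I$,
$$\sum_{b\notin A}N_b|z^b(p)|^2\le2S\sum_{0\ne d\in\mathbb Z_{\ge0}^I}e^{-\lambda|d|_1/2}=O(k^{-\infty})S.\tag{12}$$

*Upper bound.* Let $f\mathbf e^k\in\mathcal H_k$. By Lemma 2(a), (11), (12), Cauchy–Schwarz and orthogonality,
$$|f(p)|^2\le\Big(\sum_b|f_b(0)||z^b(p)|\Big)^2\le\big(1+O(k^{-J})\big)S\,\|f\|_0^2.$$

*Lower bound.* Let
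$$\tilde f=\sum_{a\in A}N_a\overline{z^a(p)}\,\chi_ah_az^a .$$
It has compact support in $\Omega$. By Lemma 2(b), orthogonality and $|A|\le k^n$,
$$\|\tilde f\|_0^2\le(1+O(k^{-J}))S,\qquad \|\bar\partial\tilde f\|_0^2=O(k^{-\infty})S.$$
Hörmander's estimate gives $s\in\mathcal H_k$ with $\|s-\tilde f\mathbf e^k\|^2=O(k^{-\infty})S$.

On $\Omega$ write $s=f\mathbf e^k$, and let $v_b$ be the Fourier components of $v=f-\tilde f$. For $a\in A$ we have $v_a=(f_a-N_a\overline{z^a(p)}h_a)z^a$ on $\Omega_a'$. For $b\notin A$ we have $v_b=f_bz^b$. Applying Lemma 2(a), (11) and (12) again,
$$|f(p)-S|\le C\sum_bN_b^{1/2}|z^b(p)|\,\|v_b\|_0\le C'\sqrt S\,\|v\|_0=O(k^{-\infty})S.$$
Hence $|s(p)|^2/\|s\|^2\ge(1-O(k^{-J}))Se^{-k\varphi(p)}$. This proves Theorem A. ∎

If $D$ is smooth, $I\neq\emptyset$ and $a\le\kappa$, then sections in $\mathcal H_{k,a}$ have no modes below $a$. The proof of the upper bound then gives
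$$\rho_{k,a}(p)\le Ck^n\sum_{a\le b\le\kappa}R_b(p).\tag{13}$$

## 4. The Cheng–Yau metric near a component of $D$

From now on $\omega$ is the Cheng–Yau metric. In the normal crossing case, Rochon–Zhang [RZ, Theorem 2] prove convergence to a product metric at some positive rate. We need explicit rates, which we derive from (3).

**Proposition 3.** *On $\{\sigma_j\ge\sigma_*\}$, uniformly up to the other components of $D$,*
$$T_j=\sigma_j+O_*(\log\sigma_j),\tag{14}$$
$$\partial_{t_j}^2\varphi=\tfrac12\mu_j^2\big(1+O(\mu_j)\big),\tag{15}$$
$$|\partial\sigma_j|^2=\tfrac12\sigma_j^2\big(1+O(\sigma_j^{-1}\log\sigma_j)\big).\tag{16}$$

*Proof.* Drop the index $j$. Write $\equiv$ for equality modulo $O_*(\sigma^{-\infty})$, and let $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$. We enlarge $\sigma_*$ as needed.

*Step 1: identities.* Let $Z=z\partial_z=-\partial_t-\frac i2\partial_\theta$. By §3.1, $Z\varphi\equiv-\partial_t\varphi$.

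Defining functions of the components of $D$ in two charts differ by units. Hence the two fields $Z$ differ by $zY$, where $Y$ is holomorphic and tangent to $D$. For such $Y$ we have $Y\varphi=O_*(1)$. The two potentials differ by $\log|\text{unit}|^2$. Since $z\equiv0$, the local functions $Z\varphi$ agree modulo $O_*(\sigma^{-\infty})$. Thus in every chart
$$\mu\equiv Z\varphi\equiv-\partial_t\varphi .$$

It follows that $\bar\partial\mu\equiv g(Z,\cdot)$, and that
$$\gamma:=|\partial\mu|^2\equiv|Z|^2\equiv Z\mu\equiv\partial_t^2\varphi\asymp\sigma^{-2}.$$
Integrating in $t$ gives $\mu\asymp1/\sigma$. Let $\mathsf H=(\mu_{\alpha\bar\beta})$. Differentiating (3) once and twice in $t$ gives
$$\Delta\mu\equiv\mu,\qquad\Delta\gamma\equiv\gamma+|\mathsf H|^2.\tag{17}$$

*Step 2: a comparison principle.* Suppose $f$ is bounded on $\{\sigma\ge\sigma_*\}$, satisfies $(\Delta-1)f\ge0$, and is nonpositive on $\{\sigma=\sigma_*\}$. We claim that $f\le0$.

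The function $\ell=\sum_i\log\sigma_i$ is positive and proper on $M$, and $\Delta\ell$ is bounded. At a positive maximum of $f-\varepsilon\ell$ we have $f\le\Delta f\le C\varepsilon$. So $f-\varepsilon\ell\le C\varepsilon$ everywhere. Letting $\varepsilon\to0$ proves the claim.

*Step 3: proof of (14).* The function $v=\mu\sigma-2$ is bounded. Since $Z\sigma\equiv-1$, (17) gives
$$(\Delta-1)v\equiv\mu\Delta\sigma=O_*(\sigma^{-1}).$$
Here we used that $i\partial\bar\partial\sigma$ extends smoothly to $X$. On the other hand,
$$(\Delta-1)\big(\mu\log(1/\mu)\big)\equiv-\mu-\gamma/\mu .$$
Step 2, applied to $\pm v-C\mu\log(1/\mu)$, gives $v=O(\sigma^{-1}\log\sigma)$. Interior Schauder estimates in quasi-coordinates improve this to $v=O_*(\sigma^{-1}\log\sigma)$. Since $T=\sigma/(1+v/2)$, we obtain (14).

*Step 4: proof of (15) and (16).* From $\mu=2/T$ and (14),
$$\mathsf H=\frac2\mu\,\partial\mu\otimes\bar\partial\mu-\frac{\mu^2}2(T_{\alpha\bar\beta})=\frac2\mu\,\partial\mu\otimes\bar\partial\mu+O(\mu^2\log\sigma).$$
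Take a unitary frame with $e_1=Z/|Z|$. Then $\partial\mu(e_\alpha)=O(\sigma^{-\infty})$ for $\alpha\ge2$. Also $\bar\partial\gamma\equiv\mathsf H(Z,\cdot)$. Therefore
$$|\mathsf H|^2-\frac{|\partial\gamma|^2}\gamma=\sum_{\alpha\ge2}|\mathsf H(e_\alpha,\cdot)|^2+O(\sigma^{-\infty})=O(\mu^4\log^2\sigma).$$
By (17), $\Delta\log\gamma=1+O(\mu^2\log^2\sigma)$ and $\Delta\log\mu\equiv1-\gamma/\mu^2$. So $\xi=\log(2\gamma/\mu^2)$ satisfies
$$\Delta\xi=e^\xi-1+O(\mu^2\log^2\sigma).$$

By (14), $e^\xi\equiv\partial_tT=1+O(\mu\log\sigma)$. Hence $(\Delta-1)\xi=O(\mu^2\log^2\sigma)$. We also have
$$(\Delta-1)(\mu-\mu^{3/2})\equiv-\tfrac12\mu^{3/2}-\tfrac34\gamma\mu^{-1/2}.$$
Step 2, applied to $\pm\xi-C(\mu-\mu^{3/2})$, gives $\xi=O(\mu)$. This is (15). Finally, $|\partial T|^2=\frac12T^2e^\xi$, and (16) follows from (14). ∎

## 5. Proofs of Theorems B and C

**Lemma 4.** *For $a\in A$ put $T_j=T_j(p)$ and $\varepsilon_j=\max(a_j/k,1/T_j)\log k$, which is $o(1)$. Then*
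$$R_a(p)=\prod_{j\in I}\frac{\sqrt{k/\pi}}{a_j}\exp\Big(-(1+O(\varepsilon_j))\,\mathcal E(a_j,T_j)+O(a_j/k)\Big).\tag{18}$$

*Proof.* Let $\eta_j=t_j^{-1}\log t_j$. From (14), after averaging,
$$\bar\mu_j=\frac2{t_j}\big(1+O_*(\eta_j)\big).\tag{19}$$
Differentiating, and using the symmetry of $G$, gives
$$t_it_jG_{ij}=2\delta_{ij}+O(\min(\eta_i,\eta_j)).\tag{20}$$
Thus $\det G=(1+O(\sum\eta_j^2))\prod G_{jj}$. At $p_a$, (8) and (15) give $G_{jj}=\frac12(a_j/k)^2(1+O(a_j/k))$, and $\eta_j^2=O(a_j/k)$. This gives the prefactor in (18).

By (19) and (20), $G$ lies between the two diagonal matrices with entries $\frac12\bar\mu_j^2(1\pm C\eta_j)$. So $G^{-1}$ lies between their inverses.

The function $\nu\mapsto\min_t(\Phi(t,0)+\nu\cdot t)$ has gradient equal to the minimizing $t$, and Hessian $-G^{-1}$. Put $\nu^0=\bar\mu(p)$ and $d=a/k-\nu^0$. Taylor's formula gives
$$E_a(p)=k\int_0^1(1-s)\langle G^{-1}d,d\rangle\,ds,$$
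where $G$ is evaluated at the point with $\bar\mu=\nu^0+sd$. Along this path $\eta_j\le C\varepsilon_j$. Moreover,
$$\int_0^1\frac{2(1-s)d_j^2}{(\nu_j^0+sd_j)^2}\,ds=2\Lambda\Big(\frac{a_j}{k\nu_j^0}\Big).$$

Finally, $\nu_j^0=(2/T_j)(1+O(k^{-\infty}))$ by (8). Since $|x\Lambda'(x)|\le C(1+\Lambda(x))$, replacing $\nu_j^0$ by $2/T_j$ changes the exponent by $O(k^{-\infty})(1+\mathcal E(a_j,T_j))$. This is absorbed in (18). ∎

We shall repeatedly use the following consequence, valid for any fixed $c>0$:
$$R_b(p)=O(k^{-\infty})\quad\text{if }\ |b_jT_j/2k-1|\ge c/\lambda\ \text{ for some }j\in I.\tag{21}$$
Indeed, in that case $\mathcal E(b_j,T_j)\ge c'\log^2k$. Since $|A|\le k^n$, the sum of all such terms is also $O(k^{-\infty})$.

### Proof of Theorem B

**(i)** By (21), only the term with index $a$ matters in Theorem A. For that term $\mathcal E(a_j,T_j)=0$, and (18) gives the claim.

**(ii)** For smooth $D$, the expansion of Rochon–Zhang [RZ] and Jiang–Shi [JS], recalled in [S1, §2], gives
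$$\varphi=-2\log t+\varphi_D(y)-B\frac{\log t}t+\frac{c(y)}t+O(t^{-1-2\epsilon})\tag{22}$$
for some small $\epsilon>0$. Here $c$ is smooth and $i\partial\bar\partial\varphi_D$ is the Kähler–Einstein metric of $D$. The same expansion holds for $\Phi$.

Integrating (19) gives
$$\Phi=-2\log t+\varphi_D+O_*(t^{-1}\log t).\tag{23}$$
So all $t\partial_t$-derivatives of the remainder in (22) are $O(t^{-1}\log t)$. By interpolation in the variable $\log t$, the first two are $O(t^{-1-\epsilon})$. Therefore
$$\bar\mu=\frac2t+\frac{B+c-B\log t}{t^2}+O(t^{-2-\epsilon}),\qquad G=\frac2{t^2}+\frac{3B+2c-2B\log t}{t^3}+O(t^{-3-\epsilon}).$$
It follows that
$$T=t+\tfrac B2\log t+O(1),\qquad G=\tfrac12\bar\mu^2\big(1+\tfrac B4\bar\mu+O(\bar\mu^{1+\epsilon})\big).$$
On $\{T=2k/a\}$ we have $E_a=O(k^{-\infty})$ by the proof of Lemma 4. Hence
$$R_a=\frac{\sqrt{k/\pi}}a\Big(1-\frac{Ba}{8k}+O\big((a/k)^{1+\epsilon}\big)\Big).$$

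By (23), $b_1(p_a)$ differs by $O((a/k)^\epsilon)$ from its value for the product potential $-2\log t+\varphi_D$. For that potential the integral (9) factors. Up to an exponentially small error, the $x$-integral is
$$\int_0^\infty2s^{-2}e^{-2k\Lambda(s)}ds=\frac{2e^{2k}(2k-2)!}{(2k)^{2k-1}}=2\sqrt{\frac\pi k}\Big(1+\frac{13}{24k}+O(k^{-2})\Big).$$
The remaining problem in $y$ is the one that computes the density of the compact polarized manifold $(D,K_D)$, by Theorem A with empty divisor. Its first coefficient is half the scalar curvature [Lu], which is $-(n-1)/2$. So the product value of $b_1$ is
$$-\frac{13}{24}-\frac{n-1}2=-\frac{12n+1}{24}.$$
Theorem A with $J=2$, together with (21), proves the first assertion.

On $\Sigma_a$ we have $t=\tau+O(1)$, so $T=2(k+1)/a+O(1)$. At level $k+1$ this gives $\mathcal E(a,T)=O(a^2/k)$, and (21) applies to every $b\ne a$. The second assertion now follows from (18).

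**(iii)** For the lower bound, take a chart with $q=m$ and a point with $\bar\mu_j=1/k$ for all $j\le m$. The term $a=(1,\dots,1)$ has $E_a=0$ and gives the required value.

For the upper bound, note that $|I|\le m$. By (18), it is enough to prove that for all $\alpha>0$,
$$\sum_{a=1}^\kappa\frac{1+Ca/k}a\,e^{-k\Lambda(a/\alpha)}\le1+O(1/k).$$
If $\alpha\le3/2$, the terms with $a\ge2$ are exponentially small. If $\alpha>3/2$, the terms with $|a/\alpha-1|>1/\lambda$ contribute $O(k^{-\infty})$. There are at most $1+2\alpha/\lambda$ other terms, each at most $(1+o(1))/\alpha$. Their sum is at most $2/3+o(1)$. ∎

### Proof of Theorem C

*Components outside $I$.* The Lipschitz summation formula states that
$$\sum_{a\ge1}a^{2k-1}e^{-aT}=(2k-1)!\sum_{l\in\mathbb Z}(T+2\pi il)^{-2k}.$$
With Stirling's formula, it gives $\beta_k(T)=(1+O(1/k))\sum_l(1+2\pi il/T)^{-2k}$. For $T\le2\lambda$, the terms with $l\ne0$ contribute at most $CT^2(1+4\pi^2/T^2)^{1-k}=O(k^{-\infty})$. So $\beta_k(T_j)=1+O(1/k)$ for $j\notin I$.

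*Components in $I$.* The errors in (18) separate over $j$. It therefore suffices to fix $T\ge\lambda/2$ and estimate the effect on $\beta_k(T)$ of truncating at $\kappa$ and multiplying its terms by $e^{\pm r_a}$, where
$$r_a=C\varepsilon_a(1+\mathcal E(a,T)),\qquad\varepsilon_a=\max(a/k,1/T)\log k .$$
Put $\varepsilon=\log k/\min(T,k)$.

Let $\pi_a$ be the probability weights proportional to the terms of $\beta_k(T)$. Then $\pi_a\propto e^{-Y_a}$, where $Y_a$ is $\mathcal E(a,T)+\log(aT/2k)$ minus its minimum over positive integers. The sequence $Y_a$ is convex. If $Y_{a_0}=0$, then $Y_{a_0\pm i}\ge2Y_{a_0\pm\lfloor i/2\rfloor}$, and so
$$\sum_a\pi_ae^{Y_a/2}\le4.\tag{24}$$

Since $|\log x|\le C(1+\Lambda(x))$, we have $\mathcal E(a,T)\le C(1+\mathcal E_*+Y_a)$. For $a\ge a_1:=\lceil4k/T\rceil$, the slope of $Y$ is at least $T/2$. Thus $a\le a_1+2Y_a/T$ for all $a$, which gives $\varepsilon_a\le C\varepsilon(1+Y_a/T)$.

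Using $\mathcal E_*\le T$, we obtain $r_a\le C\varepsilon(1+\mathcal E_*)+r_a'$ with $r_a'=C(\varepsilon+\varepsilon_a)Y_a$. For $a\le\kappa$ we have $\varepsilon_a=o(1)$, so
$$r_a'\le\min\big(Y_a/4,\ C\varepsilon(1+Y_a)^2\big).$$
By (24), $\sum_{a\le\kappa}\pi_a|e^{\pm r_a'}-1|=O(\varepsilon)$. For $a>\kappa$ we have $Y_a\ge\kappa/2$, so $\sum_{a>\kappa}\pi_a\le4e^{-\kappa/4}$. The modified sum is therefore $\beta_k(T)\exp O(\varepsilon(1+\mathcal E_*))$. With Theorem A, this proves (5).

*The neck.* On the set in (6), the right side of (5) is $O(k^{-1/2}\log^2k)$, by (4). It remains to compare $\beta_k$ with $\vartheta_k$. For $T\le2\lambda$, both are $1+O(1/k)$. Poisson summation gives
$$\vartheta_k(T)=\frac T{2\sqrt{\pi k}}\sum_{a\in\mathbb Z}e^{-(aT-2k)^2/4k}.\tag{25}$$

Let $2\lambda\le T\le2C_1\sqrt k\log k$, and fix a large constant $C'$. By Taylor's formula, the terms of $\beta_k$ and of (25) with $|aT-2k|\le C'\sqrt k\log k$ agree up to factors $1+O(k^{-1/2}\log^3k)$. By convexity of the exponents, the remaining terms of either series sum to $O(\sqrt k\,e^{-C'^2\log^2k/5})$. The largest term of (25) is at least $k^{-1}e^{-C_1^2\log^2k}$. So the remaining terms are negligible for large $C'$, and (6) follows.

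For $T\le\sqrt k$, the series in (6) shows that $\vartheta_k\asymp1$. For $T\ge\sqrt k$, the series (25) is comparable to its largest term. This gives (7). ∎

## 6. Proof of Theorem D

Near $D_j$, the function $\sigma$ equals $\sigma_j$ for another choice of smooth norm, so Proposition 3 applies to it. Put $\alpha=2k/\sigma$.

Where $\alpha\le C_1\lambda+1$, (14) gives $2k/T=\alpha+O(1/\log k)$. So (21) shows that $R_b=O(k^{-\infty})$ there whenever $|b-\alpha|\ge1/4$. For integers $0\le a\le C_1\lambda$, (13) and Theorem A now give
$$\rho_{k,a+1}=O(k^{-\infty})\quad\text{on }\{\alpha\le a+\tfrac34\},\tag{26}$$
$$\rho_k=O(k^{-\infty})\quad\text{on }\{a+\tfrac14\le\alpha\le a+\tfrac34\}.\tag{27}$$
We claim that also
$$\rho_k-\rho_{k,a+1}=O(k^{-\infty})\quad\text{on }\{\alpha\ge a+\tfrac14\}.\tag{28}$$
For $a=0$ this is trivial, since $\mathcal H_{k,1}=\mathcal H_k$. Let $a\ge1$.

*A weight that forces vanishing.* Put $\sigma_0=2k/(a+\frac14)$ and $\eta=1/(8a+2)$. Choose a smooth function $f$ that vanishes on $(-\infty,\sigma_0]$ and satisfies
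$$0\le f''(\sigma)\le2k(1-\eta)/\sigma^2,$$
with equality on the right for $\sigma\ge\sigma_0+1$. Then $0\le f'\le a+\frac18$. Since $a/\sigma_0\to0$,
$$\lim_{\sigma\to\infty}f'\ge(a+\tfrac18)\frac{\sigma_0}{\sigma_0+1}>a.$$
So a holomorphic section near $D$ that is square integrable with the extra weight $e^{f(\sigma)}$ vanishes to order at least $a+1$. By (16) and $a^2\log k=o(k)$,
$$(k-1)\omega-i\partial\bar\partial f(\sigma)\ge(k\eta-1-Ca\log k)\,\omega\ge\omega .$$
Thus Hörmander's estimate applies to $L^k$ with this extra weight.

*Proof of (28).* Let $s\in\mathcal H_k$ be a unit vector orthogonal to $\mathcal H_{k,a+1}$. Let $\chi$ be a smooth function of $\alpha$ with values in $[0,1]$, equal to $0$ for $\alpha\le a+\frac14$ and to $1$ for $\alpha\ge a+\frac12$, with $|\bar\partial\chi|\le Ck$.

On the support of $\bar\partial\chi$ we have $f=0$, and $|s|^2=O(k^{-\infty})$ by (27). Since $M$ has finite volume, we can solve $\bar\partial v=s\,\bar\partial\chi$ with
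$$\|v\|^2\le\int_M|v|^2e^{f}\,\frac{\omega^n}{n!}=O(k^{-\infty}).$$
The holomorphic section $\chi s-v$ equals $-v$ near $D$, so it lies in $\mathcal H_{k,a+1}$. It is therefore orthogonal to $s$, and
$$\int_M\chi|s|^2\,\frac{\omega^n}{n!}=\langle v,s\rangle=O(k^{-\infty}).$$

Suppose $\alpha(p)\ge a+\frac34$. Then $\sigma(p)\le2k$, so the quasi-coordinate ball of radius $k^{-2}$ about $p$ is embedded. On this ball $\chi=1$, and $k\varphi$ has bounded oscillation. The mean value inequality gives
$$|s(p)|^2\le Ck^{4n}\int_M\chi|s|^2\,\frac{\omega^n}{n!}=O(k^{-\infty}).$$
Taking the supremum over $s$ proves (28) on $\{\alpha\ge a+\frac34\}$. On the rest of its range, (28) follows from (27).

*Conclusion.* We apply (26) and (28) with indices $a-1$ and $a$.

- On $\{\alpha\le a-\frac12\}$, we have $\varrho_{k,a}\le\rho_{k,a}=O(k^{-\infty})$.
- On $\{\alpha\ge a+\frac12\}$, we have $\varrho_{k,a}\le\rho_k-\rho_{k,a+1}=O(k^{-\infty})$.
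- On $\{|\alpha-a|<\frac12\}$, we have $\rho_k-\varrho_{k,a}=(\rho_k-\rho_{k,a})+\rho_{k,a+1}=O(k^{-\infty})$.

This proves the first assertion.

For the second, it suffices to consider $\{|\alpha-a|<\frac12\}$, where all $R_b$ with $b\ne a$ are $O(k^{-\infty})$. On this set $T-\sigma=O(\log k)=o(\sqrt k\log k/a)$. So $|\sigma-2k/a|\ge c\sqrt k\log k/a$ implies $|aT/2k-1|\ge c/(4\lambda)$. Then (21) applies to $R_a$ as well. ∎
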